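\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Purely infinite Beurling algebras]{Beurling algebras can be simple and purely infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every left invertible element of a group algebra $\ell^1(G)$ is invertible. Choi asked whether this remains true in every Beurling algebra $\ell^1(G,\omega)$. We show that it does not. There is even a weight on the free group $\F_2$ whose Beurling algebra is simple and purely infinite. More generally, an acylindrically hyperbolic group carries such a weight if and only if it has no non-trivial finite normal subgroup.
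\end{abstract}

\maketitle

\section{Introduction}

A unital ring is \textit{directly finite} if $yx=1$ always implies $xy=1$. Kaplansky showed that the von Neumann algebra of a discrete group $G$ has this property \cite[p.~122]{Kap}, and it passes to the subalgebras $\C G$ and $\ell^1(G)$; see also \cite{Mont}. The proof rests on positivity of the trace $f\mapsto f(e)$: a non-zero idempotent has strictly positive trace, whereas the idempotent $1-xy$ has trace zero. Over fields of positive characteristic this argument is unavailable, and group algebras which are not directly finite have recently been found \cite{OAI, BLMM}.

Direct finiteness has a concrete meaning for convolution operators. Choi \cite{Choi} used it to prove that, for $f\in\ell^1(G)$, convolution by $f$ on $\ell^\infty(G)$ is surjective as soon as it is injective. This statement had arisen in work of Deninger and Schmidt on algebraic actions, and was previously known for sofic groups. Choi went on to consider weighted convolution operators. The relevant ring is then the Beurling algebra $\ell^1(G,\omega)$ of a submultiplicative weight $\omega\colon G\to(0,\infty)$, and he left the following problem open \cite[Sections 1 and 4]{Choi}.

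\begin{question}\label{Q}
Is $\ell^1(G,\omega)$ directly finite for every discrete group $G$ and every weight $\omega$ on $G$?
\end{question}

Two cases are settled in \cite{Choi}. If $\omega$ is bounded below, as every symmetric weight is, then $\ell^1(G,\omega)$ is a subalgebra of $\ell^1(G)$, and so it is directly finite. If $G$ is amenable, then $\omega$ dominates a positive character by a result of M.~C.~White \cite[Lemma 1]{MCW}, and dividing by this character reduces the problem to the first case. White also gave a weighted group for which no such character exists \cite[Example 2]{MCW}, so this reduction cannot work in general. We are not aware of any later progress on the question.

In this article we answer Question \ref{Q} in the negative, and show that direct finiteness can fail in a very strong way. We construct a weight on the free group $\F_2$ such that, for \emph{every} non-zero $f\in\ell^1(\F_2,\omega)$, the equation
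$$y*f*x=\delta_e$$
has a solution $x,y\in\ell^1(\F_2,\omega)$. In other words, the algebra is purely infinite; in particular it has no two-sided ideals other than $\{0\}$ and itself. Our main theorem (Theorem \ref{main}) says that such a weight exists on an acylindrically hyperbolic group exactly when the group has no non-trivial finite normal subgroup.

It follows that, for each group $G$ with an acylindrically hyperbolic quotient, there is a weight for which a sum of three translations on $\ell^\infty(G,1/\omega)$ is injective but not surjective (Corollary \ref{quot}). Thus Choi's theorem has no general weighted version. It also follows that a Beurling algebra on a torsion-free group can contain non-trivial idempotents, and that their traces can take every integer value (Corollary \ref{idem}). Purely infinite Banach algebras have previously been obtained from Cuntz semigroups and from groupoids; see for example \cite{DH, BKM}. In contrast to the Cuntz semigroup examples, the one-sided inverses here appear only on completion, since the dense subalgebra $\C\F_2$ has no zero divisors.

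Our weights are built from functions closely related to quasimorphisms. A first, elementary counterexample uses a counting quasimorphism of Brooks \cite{Br}. For the main theorem we sum an odd function over the syllables of a word. This is Rolli's construction \cite{Ro}, except that our odd function has unbounded defect, which has to be compensated by a second term. To pass from free groups to acylindrically hyperbolic groups we replace syllables by projections to cosets, in the manner of Hull and Osin \cite{HO} and of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBF, BBFS}. The resulting weight makes a product very light when arbitrary elements alternate with certain long words. A non-symmetric weight with a property of this kind, for products of three factors, is used by J.~T.~White \cite{W} in connection with Arens products. We need an estimate which holds for products of any length and is uniform in the inserted elements.

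Section 2 collects definitions and the results that we quote. Section 3 contains the elementary counterexample, which already answers Question \ref{Q}, together with a sketch of the main argument. The projections are studied in Section 4, the weight is defined and estimated in Section 5, and the main theorem and its corollaries are proved in Section 6. For $G=\F_2$ none of the quoted results from geometric group theory is needed (see Remark \ref{free}).

\section{Background and Notation}

\subsection{Beurling Algebras}
All groups are discrete, the identity of a group is denoted by $e$, and $\N=\{1,2,\ldots\}$. A \textit{weight} on a group $G$ is a function $\omega\colon G\to(0,\infty)$ with $\omega(e)=1$ and $\omega(gh)\leq\omega(g)\omega(h)$ for all $g,h\in G$. The \textit{Beurling algebra} $\ell^1(G,\omega)$ consists of the functions $f\colon G\to\C$ with
$$\|f\|_\omega=\sum_{g\in G}|f(g)|\omega(g)<\infty .$$
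Under convolution it is a Banach algebra with identity $\delta_e$, where $\delta_g$ is the point mass at $g$. Its dual is the space $\ell^\infty(G,1/\omega)$ of functions $\xi$ for which $\xi/\omega$ is bounded. We write $\|\cdot\|_1$ for the unweighted norm and $1_W$ for the indicator function of a set $W$.

Put $\tau(f)=f(e)$. Since $\omega(g)\omega(g^{-1})\geq1$, the series $\tau(f_1*f_2)=\sum_g f_1(g)f_2(g^{-1})$ converges absolutely, and it is symmetric in $f_1$ and $f_2$. Hence $\tau$ is a bounded trace on $\ell^1(G,\omega)$.

We shall need the following standard form of Wiener's lemma.

\begin{lemma}\label{wiener}
Let $H=\langle a\rangle$ be infinite cyclic, and let $\omega\geq1$ be a weight on $H$ such that $\omega(a^j)$ is bounded by a polynomial in $|j|$. If $f\in\ell^1(H,\omega)$ and $\|f-\delta_e\|_1<1$, then $f$ is invertible in $\ell^1(H,\omega)$.
\end{lemma}

\begin{proof}
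Let $\chi$ be a character of this commutative Banach algebra. Then $|\chi(\delta_a)|^j\leq\omega(a^j)$ for all $j\in\Z$, so $|\chi(\delta_a)|=1$. Hence $|\chi(f)-1|\leq\|f-\delta_e\|_1<1$, and $\chi(f)\neq0$.
\end{proof}

\subsection{Purely Infinite Algebras}
A unital Banach algebra $\A\not\cong\C$ is \textit{purely infinite} if for each non-zero $f\in\A$ there are $x,y\in\A$ with $yfx=1$. Such an algebra is clearly simple. The next lemma is well known.

\begin{lemma}\label{pi}
A purely infinite Banach algebra $\A$ is not directly finite. Moreover, it contains elements $x_1,x_2,y_1,y_2$ such that $y_1x_1=y_2x_2=1$ and $y_1x_2=y_2x_1=0$.
\end{lemma}

\begin{proof}
In a directly finite algebra, $yfx=1$ implies $fxy=xyf=1$. So if $\A$ were directly finite it would be a division algebra, contrary to the Gelfand--Mazur theorem. Choose $x_1,y_1$ with $y_1x_1=1$ and $p=1-x_1y_1\neq0$. Then $p^2=p$ and $y_1p=px_1=0$. Now choose $x,y$ with $ypx=1$, and put $x_2=px$ and $y_2=yp$.
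\end{proof}

\subsection{Hyperbolically Embedded Subgroups}
Let $H$ be a subgroup of $G$. By a \textit{coset} we always mean a left coset of $H$. Suppose that $X\cup H$ generates $G$, and let $\Gamma$ be the Cayley graph of $G$ for the disjoint union of the alphabets $X$ and $H\setminus\{e\}$. An edge labelled by a letter from the second alphabet joins two points of one coset $Y$, and we call it a \textit{$Y$-edge}.

Following \cite{DGO}, we say that $H$ is \textit{hyperbolically embedded} in $G$ if $X$ can be chosen so that $\Gamma$ is hyperbolic and, for each $n$, only finitely many elements of $H$ are joined to $e$ by a path of length at most $n$ with no $H$-edge. A group is \textit{acylindrically hyperbolic} if and only if it has an infinite, proper, hyperbolically embedded subgroup \cite[Theorem 1.2]{Os}. Such a group is never virtually cyclic. Examples include non-elementary hyperbolic groups, $\operatorname{Out}(\F_n)$ for $n\geq2$, and mapping class groups of closed orientable surfaces of positive genus.

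We use two facts from this theory. In the first, part (i) is taken from \cite[Theorem 2.24]{DGO} and part (ii) is \cite[Lemma 5.10]{Hull}.

\begin{theorem}\label{AH}
Let $G$ be acylindrically hyperbolic.
\begin{enumerate}
\item[\rm (i)] $G$ has a largest finite normal subgroup $K(G)$, and it has a hyperbolically embedded subgroup isomorphic to $\Z\times K(G)$.
\item[\rm (ii)] $G/K(G)$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{polygon}
Suppose that $H=\langle a\rangle$ is infinite cyclic and hyperbolically embedded in $G$, and let $\Gamma$ be as in the definition. There exists $\beta\in\N$ with the following property. If $Y$ is a coset, $y\in Y$, and $y$ is joined to $ya^j$ by a concatenation of at most three geodesics containing no $Y$-edge, then $|j|\leq\beta$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.4]{HO} there is a constant $c$ such that, if a geodesic $n$-gon contains exactly one $Y$-edge, then the label of that edge is joined to $e$ by a path of length at most $cn$ with no $H$-edge. (In the terminology of \cite{HO}, such an edge is an isolated component.) For $j\neq0$, close up the given path with the $Y$-edge labelled $a^j$. This produces a geodesic polygon with at most four sides, so only finitely many $j$ can occur.
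\end{proof}

\section{Outline of the Proof}

We start with an example which can be checked by hand. It shows how a weight can turn a formal one-sided inverse into a convergent series.

\begin{proposition}\label{first}
There is a weight $\omega$ on $\F_3=\langle b_0,b_1,b_2\rangle$, with $\sup_g\omega(g)\omega(g^{-1})<\infty$, such that $x=\delta_{b_0}+\delta_{b_1}+\delta_{b_2}$ is left invertible but not invertible in $\ell^1(\F_3,\omega)$.
\end{proposition}

\begin{proof}
Indices are read modulo $3$. For a reduced word $g$, let $\psi(g)$ be the number of occurrences of subwords of the form $b_ib_{i+1}^{-1}$, minus the number of occurrences of subwords of the form $b_{i+1}b_i^{-1}$. Then $\psi(g^{-1})=-\psi(g)$, and $|\psi(uv)-\psi(u)-\psi(v)|\leq1$ whenever $uv$ is reduced as written. Any $g$ and $h$ can be written as $g=uw$ and $h=w^{-1}v$, with these two products and $uv$ all reduced. Hence $|\psi(gh)-\psi(g)-\psi(h)|\leq3$. We therefore obtain a weight by setting
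$$\omega(e)=1,\qquad \omega(g)=3^{3-\psi(g)}\quad(g\neq e),$$
and it satisfies $\omega(g)\omega(g^{-1})\leq3^6$.

For $n\geq0$, let $W_n$ be the set of those words
$$b_0^{-1}\,(b_{i_1}b_{i_1+1}^{-1})\cdots(b_{i_n}b_{i_n+1}^{-1})$$
which are reduced as written. There are $2^n$ of them, and $\psi=n$ on $W_n$. Deleting the last letter maps $W_n$ bijectively onto a set $V_n$, with $V_0=\{e\}$. Both $1_{W_n}$ and $1_{V_n}$ have norm at most $81(2/3)^n$.

When a word in $W_n$ is multiplied on the right by $b_0$, $b_1$ and $b_2$, one of these letters cancels its last letter and the other two extend it. This gives $1_{W_n}*x=1_{V_n}+1_{V_{n+1}}$. So $y=\sum_{n\geq0}(-1)^n1_{W_n}$ belongs to $\ell^1(\F_3,\omega)$, and $y*x=\delta_e$ by telescoping. On the other hand, no word in the support of $y$ contains $b_1b_0^{-1}$, and so
$$(x*y)(b_1b_0^{-1})=\sum_{i=0}^2y(b_i^{-1}b_1b_0^{-1})=y(b_0^{-1})=1.$$
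Thus $x*y\neq\delta_e$.
\end{proof}

For the main theorem a single weight has to deal with all non-zero elements of the algebra, including those of infinite support. Let $H=\langle a\rangle$ be an infinite cyclic, hyperbolically embedded subgroup of infinite index in $G$. We shall construct a weight $\omega$ and a constant $C$ such that, for infinitely many $k\in\N$,
\begin{equation}\label{key}
\omega(u_0g_1u_1\cdots g_nu_n)\leq(6k)^{38}\Big(\frac Ck\Big)^n\,\omega(g_1)\cdots\omega(g_n)
\end{equation}
whenever $n\in\N$, $u_0,\ldots,u_n\in\{a^k,a^{-2k}\}$ and $g_1,\ldots,g_n\in G\setminus H$. This is Proposition \ref{estimate}.

The exponents $k$ and $-2k$ are chosen because $a^ka^ka^{-2k}=e$. If
\begin{equation}\label{Nv}
N_k=\begin{pmatrix}0&0&\delta_{a^{-2k}}\\ \delta_{a^k}&0&0\\ 0&\delta_{a^k}&0\end{pmatrix},
\qquad
\mathbf v_k=\begin{pmatrix}\delta_e\\ \delta_{a^k}\\ \delta_{a^{2k}}\end{pmatrix},
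\end{equation}
then $N_k^3=I$ and $N_k\mathbf v_k=\mathbf v_k$. Let $S$ be a $3\times3$ matrix over $\ell^1(G,\omega)$ whose entries vanish on $H$. However large $S$ may be, \eqref{key} makes $I+SN_k$ invertible for large $k$. Since $(I+S)\mathbf v_k=(I+SN_k)\mathbf v_k$, we can recover $\mathbf v_k$, and in particular its first entry $\delta_e$, from $(I+S)\mathbf v_k$ by multiplying on the left. It then remains to build a matrix of the form $I+S$ out of translates of a given non-zero $f$, and for this we use Wiener's lemma on $H$.

\section{Basic Lemmas on Projections to Cosets}

Throughout Sections 4 and 5, $H=\langle a\rangle$ is an infinite cyclic, hyperbolically embedded subgroup of infinite index in $G$. We fix $\Gamma$ and $\beta$ as in Lemma \ref{polygon}, write $\rho$ for the metric of $\Gamma$, and put $\theta=2\beta$. Each coset has diameter $1$ in $\Gamma$. For a coset $Y$ and $x\in G$, let $\Pi_Y(x)$ be the set of points of $Y$ nearest to $x$.

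\begin{lemma}\label{near}
Suppose that $x$ and $x'$ are joined by a geodesic with no $Y$-edge. If $y\in\Pi_Y(x)$ and $ya^j\in\Pi_Y(x')$, then $|j|\leq\beta$.
\end{lemma}

\begin{proof}
A geodesic from $y$ to $x$ meets $Y$ only at $y$, so it has no $Y$-edge. The same holds for a geodesic from $x'$ to $ya^j$. Now apply Lemma \ref{polygon}.
\end{proof}

Taking $x'=x$ shows that $\Pi_Y(x)$ is finite. Order each coset by declaring that $y<ya^j$ for $j>0$, and let $\pi_Y(x)$ be the least element of $\Pi_Y(x)$. Left translations preserve $\Gamma$ and these orders, so $\pi_{gY}(gx)=g\pi_Y(x)$. We define a signed distance $d_Y(x,x')\in\Z$ by
$$\pi_Y(x')=\pi_Y(x)\,a^{d_Y(x,x')}.$$
The following identities are immediate, and will be used without comment:
\begin{gather*}
d_Y(x,x'')=d_Y(x,x')+d_Y(x',x''),\qquad d_Y(x',x)=-d_Y(x,x'),\\
d_{gY}(gx,gx')=d_Y(x,x'),\qquad d_Y(y,ya^j)=j\quad(y\in Y).
\end{gather*}

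The next lemma gives signed versions of the projection axioms of \cite{BBF}. The exact equality in part (iii) corresponds to the strengthened axiom of \cite{BBFS}.

\begin{lemma}\label{proj}
Let $x,x'\in G$, let $Y$ and $Z$ be distinct cosets, and let $y,y'\in Y$ and $z\in Z$.
\begin{enumerate}
\item[\rm (i)] Only finitely many cosets $W$ satisfy $|d_W(x,x')|>\beta$.
\item[\rm (ii)] $|d_Z(y,y')|\leq\beta$.
\item[\rm (iii)] If $|d_Y(z,x)|>\theta$ and $|d_Y(z,x')|>\theta$, then $d_Z(x,x')=0$.
\item[\rm (iv)] If $|d_Y(z,x)|>\theta$, then $|d_Z(y,x)|\leq\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a geodesic from $x$ to $x'$. By Lemma \ref{near} it contains a $W$-edge for every such $W$.

(ii) If $y\neq y'$, then the $Y$-edge joining them is a geodesic with no $Z$-edge, and Lemma \ref{near} applies.

(iii) Let $z'\in Z$. By (ii), with the roles of $Y$ and $Z$ exchanged, $|d_Y(z',x)|>\theta-\beta=\beta$. So every geodesic from $x$ to $z'$ contains a $Y$-edge. As $Y$ has diameter $1$, it follows that
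$$\rho(x,z')=\rho(x,Y)+1+\rho(Y,z').$$
Hence $\Pi_Z(x)$ is the set of points of $Z$ nearest to $Y$. The same is true of $\Pi_Z(x')$, and so $\pi_Z(x)=\pi_Z(x')$.

(iv) For large $j$ the point $x'=ya^j$ satisfies $|d_Y(z,x')|>\theta$. By (iii) and (ii), $|d_Z(y,x)|=|d_Z(y,x')|\leq\beta$.
\end{proof}

We record the well-known consequence that $H$ is malnormal.

\begin{corollary}\label{malnormal}
If $sH\neq tH$, then $sHs^{-1}\cap tHt^{-1}=\{e\}$.
\end{corollary}

\begin{proof}
We may assume that $t=e$. If $a^j\in sHs^{-1}$, then $a^{jn}s\in sH$ for all $n\in\N$. Since $\pi_H(a^{jn}s)=a^{jn}\pi_H(s)$, we have $d_H(s,a^{jn}s)=jn$. Lemma \ref{proj}(ii) now forces $j=0$.
\end{proof}

Let $x_1,x_2,x_3\in G$. We call a coset $Y$ \textit{central} for this triple if the three numbers $d_Y(x_i,x_j)$, $i<j$, are all non-zero, and at least one of them has modulus greater than $4\theta$. The following lemma is a variant of \cite[Lemma 3.9]{HO}.

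\begin{lemma}\label{tripod}
At most three cosets are central for any given triple.
\end{lemma}

\begin{proof}
We may suppose that there are at least two. Let $Y\neq Z$ be central, and take $y\in Y$ and $z\in Z$. Since $Y$ is central, some index $i$ satisfies $|d_Y(z,x_i)|>\theta$. Since $Z$ is central, Lemma \ref{proj}(iii) shows that there is only one such index.

The two other indices $j,l$ satisfy $|d_Y(x_j,x_l)|\leq2\theta$. No second pair of indices can satisfy this inequality, for then all three distances would be at most $4\theta$. So $i=i(Y)$ depends only on $Y$, and not on $Z$ or $z$. By Lemma \ref{proj}(iv) we have $|d_Z(y,x_{i(Y)})|\leq\theta$, while $|d_Z(y,x_{i(Z)})|>\theta$. Thus $Y\mapsto i(Y)$ is an injection into $\{1,2,3\}$.
\end{proof}

\section{Proof of the Key Weight Estimate}

In this section we define the weight and prove \eqref{key}. For $j\in\Z$ write $\mu(j)=\log(1+|j|)$, and note that $|\mu(j+l)-\mu(j)|\leq\mu(l)$. Put
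$$P=\{j\in\Z:|j|\leq4\theta\}\cup\{(-2)^n:n\in\N\},\qquad \K=\{4^n:n\in\N,\ 4^n\geq8\theta\},$$
and define $\sigma\colon\Z\to\mathbb R$ by
$$\sigma(j)=\mu(\dist(j,P))-\mu(\dist(-j,P)).$$
This function is odd, and it vanishes when $|j|\leq4\theta$.

\begin{lemma}\label{sigma}
Let $j,l\in\Z$ and $k\in\K$. Then
\begin{enumerate}
\item[\rm (i)] $|\sigma(j)|\leq2\mu(j)$ and $|\sigma(j+l)-\sigma(j)-\sigma(l)|\leq4\mu(\min\{|j|,|l|\})$;
\item[\rm (ii)] $\sigma(k)\leq-\log(k/2)$ and $\sigma(-2k)\leq-\log(k/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distance to $P$ is $1$-Lipschitz, so $|\sigma(j+l)-\sigma(j)|\leq2\mu(l)$. Taking $j=0$ gives the first inequality in (i). The second follows by adding the two bounds and using the symmetry between $j$ and $l$. For (ii), observe that $k$ and $-2k$ belong to $P$, whereas $-k$ and $2k$ are at distance at least $k/2$ from $P$.
\end{proof}

For $g\in G$ and $c>0$ we define
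$$\varphi(g)=\sum_Y\sigma(d_Y(e,g)),\qquad R(g)=\max_Y|d_Y(e,g)|,$$
$$m(g)=\log(2+2R(g)),\qquad L_c(g)=\varphi(g)+c\,m(g).$$
Here $Y$ runs over all cosets. By Lemma \ref{proj}(i), the sum has only finitely many non-zero terms and the maximum exists. Since $R(h)=\max_Y|d_Y(g,gh)|$, we have $R(gh)\leq R(g)+R(h)$. Lemma \ref{proj}(ii) gives
\begin{equation}\label{onH}
\varphi(a^j)=\sigma(j),\qquad |j|\leq R(a^j)\leq\max\{|j|,\theta\}\qquad(j\in\Z).
\end{equation}
The failure of $\varphi$ to be additive is controlled by
$$\Delta(g,h)=\max_Y\min\{|d_Y(e,g)|,|d_Y(g,gh)|\},$$
which is at most $\min\{R(g),R(h)\}$.

\begin{lemma}\label{defect}
Let $g,h\in G$. Then
\begin{enumerate}
\item[\rm (i)] $|\varphi(gh)-\varphi(g)-\varphi(h)|\leq12\mu(\Delta(g,h))$;
\item[\rm (ii)] $L_c(gh)\leq L_c(g)+L_c(h)$ for every $c\geq12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $j_Y=d_Y(e,g)$ and $l_Y=d_Y(g,gh)$. Then
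$$\varphi(gh)-\varphi(g)-\varphi(h)=\sum_Y\big(\sigma(j_Y+l_Y)-\sigma(j_Y)-\sigma(l_Y)\big).$$
Suppose that $Y$ is not central for $e,g,gh$. Then either one of $j_Y$, $l_Y$, $j_Y+l_Y$ is zero, or all three have modulus at most $4\theta$. In both cases the term indexed by $Y$ vanishes. By Lemma \ref{tripod} at most three terms remain, and by Lemma \ref{sigma}(i) each has modulus at most $4\mu(\Delta(g,h))$.

(ii) Let $r$ be the smaller and $r'$ the larger of $R(g)$ and $R(h)$. Then
$$(2+2R(gh))(1+r)\leq(2+4r')(1+r)\leq(2+2r')(2+2r),$$
so $m(gh)\leq m(g)+m(h)-\mu(r)$. By (i), $\varphi(gh)\leq\varphi(g)+\varphi(h)+12\mu(r)$, and the result follows.
\end{proof}

We now define
\begin{equation}\label{weight}
\omega(e)=1,\qquad\omega(g)=\exp L_{25}(g)=(2+2R(g))^{25}\exp\varphi(g)\quad(g\neq e).
\end{equation}
Since $L_{25}(e)>0$, the inequality $\omega\leq\exp L_{25}$ holds on all of $G$. Hence $\omega$ is a weight, by Lemma \ref{defect}(ii).

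\begin{corollary}\label{conj}
The number $\omega(a^j)$ is bounded by a polynomial in $|j|$, and $\omega(shs^{-1})\geq1$ for all $s\in G$ and $h\in H$.
\end{corollary}

\begin{proof}
By \eqref{onH} and Lemma \ref{sigma}(i), $1\leq\omega(a^j)\leq(2+2\theta+2|j|)^{27}$. Therefore
$$1\leq\omega(h^n)\leq\omega(s^{-1})\,\omega(shs^{-1})^n\,\omega(s)\qquad(n\in\N).$$
Take $n$th roots and let $n\to\infty$.
\end{proof}

Fix $k\in\K$ and put $U_k=\{a^k,a^{-2k}\}$. By \eqref{onH} and Lemma \ref{sigma}(ii),
\begin{equation}\label{onU}
\varphi(u)\leq-\log(k/2),\qquad R(u)\leq2k\qquad(u\in U_k).
\end{equation}
We call $g\in G\setminus H$ \textit{short} if $R(g)\leq k/4$, and \textit{long} otherwise. The next lemma shows that short elements cannot undo the gain provided by \eqref{onU}. Put $C_1=12\mu(\theta)+13$.

\begin{lemma}\label{block}
Let $r\geq0$, let $u_0,\ldots,u_r\in U_k$, and let $g_1,\ldots,g_r\in G\setminus H$ be short. Then
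$$L_{12}(u_0g_1u_1\cdots g_ru_r)\leq12\log(6k)+\sum_{i=1}^r\big(L_{24}(g_i)-\log k+C_1\big).$$
\end{lemma}

\begin{proof}
Put $v_0=u_0$, and for $1\leq i\leq r$ put $w_i=v_{i-1}g_i$ and $v_i=w_iu_i$. Let $Y_i=v_iH$. For $i\geq1$ we have $w_i\in Y_i$, and $Y_i\neq Y_{i-1}$ because $g_i\notin H$. We claim that
\begin{equation}\label{pingpong}
|d_{Y_i}(e,v_i)|\geq k/2\quad(0\leq i\leq r),\qquad |d_{Y_i}(e,w_i)|\leq R(g_i)+\theta\quad(1\leq i\leq r).
\end{equation}
For $i=0$ we have $|d_H(e,u_0)|\geq k$. Suppose that the first inequality holds for $i-1$. Then
$$|d_{Y_{i-1}}(w_i,e)|\geq k/2-R(g_i)\geq k/4>\theta .$$
Lemma \ref{proj}(iv), applied with $Y=Y_{i-1}$ and $Z=Y_i$, gives $|d_{Y_i}(v_{i-1},e)|\leq\theta$. Since $|d_{Y_i}(v_{i-1},w_i)|\leq R(g_i)$, the second inequality holds for $i$. As $|d_{Y_i}(w_i,v_i)|\geq k$, we also get $|d_{Y_i}(e,v_i)|\geq k-k/4-\theta\geq k/2$. This proves \eqref{pingpong}.

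If $Y\neq Y_i$, then $|d_Y(w_i,v_i)|\leq\theta$ by Lemma \ref{proj}(ii). Together with \eqref{pingpong}, this shows that $\Delta(w_i,u_i)\leq R(g_i)+\theta$. We also have $\Delta(v_{i-1},g_i)\leq R(g_i)$. Using Lemma \ref{defect}(i) twice, and then \eqref{onU}, we obtain
\begin{align*}
\varphi(v_i)&\leq\varphi(v_{i-1})+\varphi(g_i)+\varphi(u_i)+24\mu(R(g_i))+12\mu(\theta)\\
&\leq\varphi(v_{i-1})+L_{24}(g_i)-\log k+12\mu(\theta)+1.
\end{align*}
Since $\varphi(v_0)\leq0$, summing over $i$ gives
$$\varphi(v_r)\leq\sum_{i=1}^r\big(L_{24}(g_i)-\log k+C_1-12\big).$$
Finally, $R(v_r)\leq2k(r+1)+rk/4$. Hence $m(v_r)\leq\log(6k(r+1))\leq\log(6k)+r$, and the lemma follows.
\end{proof}

A long element may cancel a neighbouring factor from $U_k$ completely, at a cost of a fixed multiple of $\log k$. However, each long $g_i$ contributes at least $25\log(k/2)$ to $\sum_iL_{25}(g_i)$ through the term $25m(g_i)$, whereas the value of $m$ on the whole product is governed by the largest factor alone. This surplus covers the cost.

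\begin{proposition}\label{estimate}
There is a constant $C$, depending only on $\theta$, such that \eqref{key} holds for all $k\in\K$, $n\in\N$, $u_0,\ldots,u_n\in U_k$ and $g_1,\ldots,g_n\in G\setminus H$.
\end{proposition}

\begin{proof}
Write $w=u_0g_1u_1\cdots g_nu_n$ and $m_i=\min\{m(g_i),\log k\}$. If $g_i$ is short, then $2+2R(g_i)\leq k$, so $m_i=m(g_i)$ and
\begin{equation}\label{short}
L_{24}(g_i)\leq L_{12}(g_i)+13m_i .
\end{equation}
If $g_i$ is long, then $m_i\geq\log(k/2)$. As $12\log6+13\log2<31$, in this case
\begin{equation}\label{long}
12\log(6k)\leq13m_i-\log k+31.
\end{equation}

Suppose that $t$ of the $g_i$ are long. They cut the expression for $w$ into $t+1$ products of the form considered in Lemma \ref{block}. That lemma and the subadditivity of $L_{12}$ give
$$L_{12}(w)\leq12(t+1)\log(6k)+\sum_{g_i\text{ long}}L_{12}(g_i)+\sum_{g_i\text{ short}}\big(L_{24}(g_i)-\log k+C_1\big).$$
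Applying \eqref{short} to each short factor and \eqref{long} to each long one, we get
\begin{equation}\label{L12}
L_{12}(w)\leq12\log(6k)+\sum_{i=1}^n\big(L_{12}(g_i)+13m_i-\log k+C_1+31\big).
\end{equation}

Choose $q$ with $R(g_q)$ maximal. Then $R(w)\leq nR(g_q)+4kn$, so $2+2R(w)\leq6kn(2+2R(g_q))$. Thus $m(w)\leq m(g_q)+\log(6k)+n$. Since $m_q\leq\log(6k)$, and $m_i\leq m(g_i)$ for $i\neq q$, it follows that
$$m(w)+\sum_{i=1}^nm_i\leq2\log(6k)+n+\sum_{i=1}^nm(g_i).$$
Now $L_{25}=L_{12}+13m$, so combining this with \eqref{L12} yields
$$L_{25}(w)\leq38\log(6k)+\sum_{i=1}^n\big(L_{25}(g_i)-\log k+C_1+44\big).$$
We have $\omega(w)\leq\exp L_{25}(w)$, and $\omega(g_i)=\exp L_{25}(g_i)$ because $g_i\neq e$. So \eqref{key} holds with $C=\exp(C_1+44)$.
\end{proof}

\section{Proof of the Main Result}

Until Theorem \ref{main} we keep $G$ and $H$ as in Sections 4 and 5, and we write $\A=\ell^1(G,\omega)$ for the weight \eqref{weight}. We regard $\ell^1(H,\omega)$ as a commutative unital subalgebra of $\A$, and give $M_3(\A)$ the submultiplicative norm $\|S\|=\sum_{i,j}\|S_{ij}\|_\omega$. The matrix $N_k$ and the column $\mathbf v_k$ are those of \eqref{Nv}, and $C$ is the constant from Proposition \ref{estimate}.

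\begin{lemma}\label{neumann}
Suppose that the entries of $S\in M_3(\A)$ vanish on $H$. If $k\in\K$ and $k>C\|S\|$, then $I+SN_k$ is invertible in $M_3(\A)$.
\end{lemma}

\begin{proof}
Write $S=\sum S_{ij}(g)\,\delta_gE_{ij}$, where the $E_{ij}$ are the matrix units and the sum is over $1\leq i,j\leq3$ and $g\in G\setminus H$. Each row and each column of $N_k$ has exactly one non-zero entry, and this is a point mass at an element of $U_k$. So a product
$$N_k(\delta_{g_1}E_{i_1j_1})N_k\cdots(\delta_{g_n}E_{i_nj_n})N_k$$
has at most one non-zero entry, which has the form $\delta_{u_0g_1u_1\cdots g_nu_n}$ with $u_0,\ldots,u_n\in U_k$. Expanding and applying Proposition \ref{estimate} to each term, we find that
$$\|N_k(SN_k)^n\|\leq(6k)^{38}\big(C\|S\|/k\big)^n\qquad(n\in\N).$$
As $N_k$ is invertible, the spectral radius of $SN_k$ is at most $C\|S\|/k<1$.
\end{proof}

\begin{lemma}\label{compress}
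Let $f\in\A$ with $f(e)=1$. There are $s_1,s_2,s_3\in G$, lying in distinct cosets, such that the matrix $D$ given by $D_{ij}(h)=f(s_ihs_j^{-1})$ $(h\in H)$ is invertible in $M_3(\ell^1(H,\omega))$.
\end{lemma}

\begin{proof}
Put $f'=f-\delta_e$ and
$$\eps(s,t)=\sum_{g\in sHt^{-1}}|f'(g)|\omega(g)\qquad(s,t\in G).$$
This number depends only on $sH$ and $tH$. Fix $t$, and let $sH$ run over the cosets. The sets $sHt^{-1}$ are pairwise disjoint, and so are the sets $tHs^{-1}$. By Corollary \ref{malnormal}, so are the sets $sHs^{-1}\setminus\{e\}$. Since $f'\in\A$ and $f'(e)=0$, each of $\eps(s,t)$, $\eps(t,s)$ and $\eps(s,s)$ is at most $1/10$ for all but finitely many cosets $sH$. There are infinitely many cosets, so we can choose $s_1,s_2,s_3$ one after another, in distinct cosets, with $\eps(s_i,s_j)\leq1/10$ for all $i$ and $j$.

The entry $D_{ij}$ is the restriction to $H$ of $\delta_{s_i^{-1}}*f*\delta_{s_j}$, so it lies in $\ell^1(H,\omega)$. Because the cosets are distinct, $D=I+B$, where $B_{ij}(h)=f'(s_ihs_j^{-1})$.

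Let $i_1,\ldots,i_r\in\{1,2,3\}$, and put $i_{r+1}=i_1$. For all $h_1,\ldots,h_r\in H$, Corollary \ref{conj} gives
$$\prod_{l=1}^r\omega(s_{i_l}h_ls_{i_{l+1}}^{-1})\geq\omega(s_{i_1}h_1\cdots h_rs_{i_1}^{-1})\geq1 .$$
Multiplying by $\prod_l|B_{i_li_{l+1}}(h_l)|$ and summing over $h_1,\ldots,h_r$, we obtain
\begin{equation}\label{cycle}
\prod_{l=1}^r\|B_{i_li_{l+1}}\|_1\leq\prod_{l=1}^r\eps(s_{i_l},s_{i_{l+1}})\leq10^{-r}.
\end{equation}

In the commutative algebra $\ell^1(H,\omega)$, the element $\det D-\delta_e$ is the sum of the principal minors of $B$. It is thus a signed sum of products $\prod_{i\in J}B_{i\nu(i)}$, where $J$ is a non-empty subset of $\{1,2,3\}$ and $\nu$ is a permutation of $J$. Applying \eqref{cycle} to each cycle of $\nu$ gives
$$\|\det D-\delta_e\|_1\leq\frac3{10}+\frac6{100}+\frac6{1000}<1.$$
By Corollary \ref{conj} and Lemma \ref{wiener}, $\det D$ is invertible in $\ell^1(H,\omega)$. Hence $D$ is invertible, by Cramer's rule.
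\end{proof}

\begin{proposition}\label{leftinv}
Let $f\in\A$ be non-zero. There are $s_1,s_2,s_3\in G$, lying in distinct cosets, such that $f*x_k$ is left invertible in $\A$ for all sufficiently large $k\in\K$, where
$$x_k=\delta_{s_1}+\delta_{s_2a^k}+\delta_{s_3a^{2k}}.$$
\end{proposition}

\begin{proof}
After multiplying $f$ on the left by a non-zero multiple of a point mass, we may assume that $f(e)=1$. Take $s_1,s_2,s_3$ and $D$ from Lemma \ref{compress}, and define $T\in M_3(\A)$ by $T_{ij}=\delta_{s_i^{-1}}*f*\delta_{s_j}$. The entries of $T-D$ vanish on $H$, and those of $D^{-1}$ are supported on $H$. So the entries of $S=D^{-1}(T-D)$ vanish on $H$.

Let $k\in\K$ with $k>C\|S\|$. Since $N_k\mathbf v_k=\mathbf v_k$, we have
$$T\mathbf v_k=D(I+S)\mathbf v_k=D(I+SN_k)\mathbf v_k.$$
By Lemma \ref{neumann}, $D(I+SN_k)$ has an inverse $W\in M_3(\A)$, and so $\mathbf v_k=WT\mathbf v_k$. The $i$th entry of $T\mathbf v_k$ is $\delta_{s_i^{-1}}*f*x_k$. Comparing first entries gives
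\[
\delta_e=\Big(\sum_{i=1}^3W_{1i}*\delta_{s_i^{-1}}\Big)*f*x_k. \qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For an acylindrically hyperbolic group $G$, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $G$ has no non-trivial finite normal subgroup;
\item[\rm (b)] $\ell^1(G,\omega)$ is purely infinite for some weight $\omega$;
\item[\rm (c)] $\ell^1(G,\omega)$ is simple for some weight $\omega$.
\end{enumerate}
In particular, every non-abelian free group has a Beurling algebra which is simple, purely infinite and not directly finite.
\end{theorem}

\begin{proof}
Assume (a). By Theorem \ref{AH}(i), $G$ has an infinite cyclic, hyperbolically embedded subgroup $H$. Its index is infinite, because $G$ is not virtually cyclic. For the weight \eqref{weight}, Proposition \ref{leftinv} shows that $\ell^1(G,\omega)$ is purely infinite. So (a) implies (b), and (b) clearly implies (c).

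If $K$ is a non-trivial finite normal subgroup, then $|K|^{-1}1_K$ is a central idempotent, different from $0$ and $\delta_e$, in every Beurling algebra on $G$. So (c) implies (a). The last statement follows with the help of Lemma \ref{pi}.
\end{proof}

The failure of direct finiteness extends to a larger class of groups, and it is always witnessed by three point masses.

\begin{corollary}\label{quot}
Let $\widetilde G$ be a group with an acylindrically hyperbolic quotient. There are a weight $\widetilde\omega$ on $\widetilde G$ and elements $t_1,t_2,t_3\in\widetilde G$ such that
\begin{enumerate}
\item[\rm (i)] $x=\delta_{t_1}+\delta_{t_2}+\delta_{t_3}$ is left invertible but not invertible in $\ell^1(\widetilde G,\widetilde\omega)$;
\item[\rm (ii)] the operator on $\ell^\infty(\widetilde G,1/\widetilde\omega)$ which sends $\xi$ to the function $g\mapsto\xi(gt_1)+\xi(gt_2)+\xi(gt_3)$ is injective but not surjective.
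\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{AH}(ii) there is an epimorphism $q\colon\widetilde G\to G$, where $G$ is acylindrically hyperbolic and $K(G)$ is trivial. Take $H=\langle a\rangle$, $\omega$ and $\A$ as above, and put $\widetilde\omega=\omega\circ q$. This is a weight, and $q$ induces a unital homomorphism $\ell^1(\widetilde G,\widetilde\omega)\to\A$.

Choose a non-zero $f\in\A$ which is not left invertible, such as the element $y_1$ of Lemma \ref{pi}. Let $s_i$ and $x_k$ be given by Proposition \ref{leftinv}. For large $k\in\K$ the element $x_k$ is not invertible, since otherwise $f$ would be left invertible. Choose preimages $\tilde a,\tilde s_1,\tilde s_2,\tilde s_3$ of $a,s_1,s_2,s_3$, and set $t_i=\tilde s_i\tilde a^{(i-1)k}$. Then $x$ maps to $x_k$, so $x$ is not invertible.

Define $\widetilde N_k$ and $\tilde{\mathbf v}_k$ by \eqref{Nv}, with $\tilde a$ in place of $a$, and put $\widetilde S=(\delta_{\tilde s_i^{-1}\tilde s_j})_{i,j}-I$. The entries of $\widetilde S$ vanish on $q^{-1}(H)$. Since $\widetilde\omega=\omega\circ q$, inequality \eqref{key} holds for $\widetilde\omega$ whenever $u_i\in\{\tilde a^k,\tilde a^{-2k}\}$ and $g_i\notin q^{-1}(H)$. The proof of Lemma \ref{neumann} therefore shows that $I+\widetilde S\widetilde N_k$ is invertible for large $k\in\K$. The $i$th entry of
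$$(I+\widetilde S\widetilde N_k)\tilde{\mathbf v}_k=(I+\widetilde S)\tilde{\mathbf v}_k$$
is $\delta_{\tilde s_i^{-1}}*x$. Multiplying by the inverse and taking first entries, we obtain $y$ with $y*x=\delta_e$. This proves (i).

The map $h\mapsto h*x$ on $\ell^1(\widetilde G,\widetilde\omega)$ is surjective, since $h=(h*y)*x$. It is not injective, since it annihilates $\delta_e-x*y\neq0$. The operator in (ii) is its adjoint, and so is injective but not surjective.
\end{proof}

Finally, the positivity of the trace used in Kaplansky's argument breaks down.

\begin{corollary}\label{idem}
Suppose that $\ell^1(G,\omega)$ is purely infinite. Then for each $j\in\Z$ it contains an idempotent $p\notin\{0,\delta_e\}$ with $p(e)=j$.
\end{corollary}

\begin{proof}
Take $x_1,x_2,y_1,y_2$ as in Lemma \ref{pi}, and write products without the symbol $*$. For $i,l\geq0$, the product $(y_2y_1^i)(x_1^lx_2)$ equals $\delta_e$ if $i=l$, and is zero otherwise. So for $n\in\N$ the element
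$$p_n=\sum_{i=0}^{n-1}x_1^ix_2y_2y_1^i$$
is an idempotent with $\tau(p_n)=n$. It differs from $\delta_e$ because $p_nx_1^nx_2=0$. The idempotents $p_n$ and $\delta_e-p_n$, for $n\in\N$, give all the required values.
\end{proof}

\begin{remark}\label{free}
For $G=\F_2=\langle a,b\rangle$ we may take $H=\langle a\rangle$ and $X=\{b\}$. Every path between distinct points of a coset $Y$ then contains a $Y$-edge, so Lemma \ref{polygon} holds trivially with $\beta=1$. The non-zero numbers $d_Y(e,g)$ are the exponents $j_1,\ldots,j_r$ of the maximal powers of $a$ in the reduced word $g$. Our weight is therefore
$$\omega(g)=\Big(2+2\max_i|j_i|\Big)^{25}\exp\big(\sigma(j_1)+\cdots+\sigma(j_r)\big)\qquad(g\neq e),$$
where the maximum is read as $0$ if $r=0$.
\end{remark}

\begin{remark}
Corollary \ref{quot} and Choi's result for amenable groups \cite[Proposition 7]{Choi} show that all Beurling algebras on a hyperbolic group are directly finite if and only if the group is virtually cyclic. For arbitrary groups the dividing line is not amenability. Indeed, every weight on a torsion group is at least $1$, so all Beurling algebras on a non-amenable torsion group are directly finite. We do not know whether every group carrying a weight that dominates no positive character has a Beurling algebra which is not directly finite.
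\end{remark}

\begin{thebibliography}{99}

\bibitem{BKM} K.~Bardadyn, B.~Kwa\'sniewski and A.~McKee, Banach algebras associated to twisted \'etale groupoids: simplicity and pure infiniteness, arXiv:2406.05717.

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{122} (2015), 1--64.

\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, Acylindrical actions on projection complexes, \textit{Enseign. Math.} \textbf{65} (2019), 1--32.

\bibitem{Br} R.~Brooks, Some remarks on bounded cohomology, in \textit{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, Princeton University Press, 1981, 53--63.

\bibitem{BLMM} E.~I.~Bunina, W.~Lee, A.~Miasnikov and K.~Muliarchyk, Failure of direct finiteness for group algebras in every odd characteristic, arXiv:2610.22536.

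\bibitem{Choi} Y.~Choi, Injective convolution operators on $\ell^\infty(\Gamma)$ are surjective, \textit{Canad. Math. Bull.} \textbf{53} (2010), 447--452; arXiv:math/0606367.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \textit{Mem. Amer. Math. Soc.} \textbf{245} (2017), no.~1156.

\bibitem{DH} M.~Daws and B.~Horv\'ath, A purely infinite Cuntz-like Banach $*$-algebra with no purely infinite ultrapowers, \textit{J. Funct. Anal.} \textbf{283} (2022); arXiv:2104.14989.

\bibitem{Hull} M.~Hull, Small cancellation in acylindrically hyperbolic groups, \textit{Groups Geom. Dyn.} \textbf{10} (2016), 1077--1119.

\bibitem{HO} M.~Hull and D.~Osin, Induced quasicocycles on groups with hyperbolically embedded subgroups, \textit{Algebr. Geom. Topol.} \textbf{13} (2013), 2635--2665; arXiv:1203.5436.

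\bibitem{Kap} I.~Kaplansky, \textit{Fields and rings}, University of Chicago Press, 1969.

\bibitem{Mont} M.~S.~Montgomery, Left and right inverses in group algebras, \textit{Bull. Amer. Math. Soc.} \textbf{75} (1969), 539--540.

\bibitem{OAI} OpenAI, A torsion-free group algebra that is not directly finite, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{Os} D.~Osin, Acylindrically hyperbolic groups, \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 851--888.

\bibitem{Ro} P.~Rolli, Split quasicocycles, arXiv:1305.0095.

\bibitem{W} J.~T.~White, Radicals of biduals of Beurling algebras can be different for the two Arens products, arXiv:2602.02764.

\bibitem{MCW} M.~C.~White, Characters on weighted amenable groups, \textit{Bull. London Math. Soc.} \textbf{23} (1991), 375--380.

\end{thebibliography}

\end{document}
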